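\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ppad}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\pcp}{\textup{\textsf{PCP-for-PPAD}}\xspace}
\newcommand{\pc}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\gc}{\textup{\textsc{GCircuit}}\xspace}
\newcommand{\NAND}{\textup{\textsf{NAND}}\xspace}
\newcommand{\PUR}{\textup{\textsf{PURIFY}}\xspace}
\newcommand{\NOT}{\textup{\textsf{NOT}}\xspace}
\newcommand{\AND}{\textup{\textsf{AND}}\xspace}
\newcommand{\OR}{\textup{\textsf{OR}}\xspace}
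\DeclareMathOperator{\opt}{OPT}

\title{Fisher Markets and PCPs for PPAD:\\ A Short Proof of the Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deligkas, Fearnley, Hollender and Melissourgos proved that the \pcp conjecture holds if and only if, for some constant $\delta>0$, it is \ppad-hard to find an equilibrium with $(1-\delta)$-optimal bundles in a natural class of Fisher markets with separable piecewise-linear concave utilities. We give a short, self-contained proof of both directions. The main simplification is in the reduction from markets to circuits with faulty gates. There we replace an alternation of maximum-flow computations and reallocations by one rule: while a good is over-demanded, raise its price. A single inequality shows that few prices ever move. Our proof of the other direction also tolerates a larger clearing error, namely any constant $\eps<1/3$ in place of $\eps<1/9$.
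\end{abstract}

\section{Introduction}

In a Fisher market, buyers with fixed budgets compete for divisible goods. An equilibrium consists of prices and an allocation under which all goods are sold and no buyer can afford a bundle that she prefers to her own.

\paragraph{The complexity of approximate equilibria.}
For separable piecewise-linear concave (SPLC) utilities, computing an equilibrium is \ppad-complete~\cite{CT09,VY11}. Hardness persists when the demand for each good may miss its supply by a constant $\eps<1/11$~\cite{DFHM24b}. One can instead ask that each buyer receive only a $1-\delta$ fraction of her optimal utility. Garg, Tao and V\'egh~\cite{GTV} solve this problem efficiently for $\delta=1/2$.

\paragraph{The \pcp conjecture.}
Babichenko, Papadimitriou and Rubinstein~\cite{BPR16} conjectured that approximately satisfying a generalized circuit stays \ppad-hard when a small constant fraction of the gates may fail. Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM26} showed that this conjecture captures the complexity of markets with small constant $\delta$. It implies hardness in \emph{simple} markets for every $\eps<1/9$, and it follows from hardness in the larger class of \emph{reducible} markets, even with exact clearing. The second implication takes most of their work, because a solution that is wrong in a few places must be turned into one that is nearly right everywhere.

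\subsection{Our Contribution}

We reprove this equivalence, with a wider range of $\eps$. The terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Fix $\eps\in[0,1/3)$. The following statements are equivalent.
\begin{enumerate}
\item The \pcp conjecture holds.
\item For some constant $\delta>0$, finding an $(\eps,\delta)$-equilibrium is \ppad-hard in some simple family of Fisher markets.
\item For some constant $\delta>0$, finding a $(0,\delta)$-equilibrium is \ppad-hard in some reducible family of Fisher markets.
\end{enumerate}
\end{theorem}

This contains Theorems 4.1 and 5.1 of~\cite{DFHM26}. The implication $2\Rightarrow3$ is immediate from the definitions. We prove $1\Rightarrow2$ in Section~\ref{sec:hard} and $3\Rightarrow1$ in Section~\ref{sec:converse}, by explicit reductions. The proof starts from the original form of the conjecture and uses no result of~\cite{DFHM26}. It is simpler in three places.
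\begin{itemize}
\item \emph{From markets to circuits.} The earlier proof repairs a faulty solution by alternating two procedures, which involve maximum flows, burned money and an invariant on bang-per-buck windows. We smooth the demands and raise the prices of over-demanded goods in any order. The analysis rests on Lemma~\ref{lem:key}, whose proof is three comparisons.
\item \emph{From circuits to markets.} One estimate describes every buyer, and two implications describe almost every good. The gates are then checked by inspection.
\item \emph{Between circuit problems.} One lemma compiles any bounded-degree continuous map into a \pc instance. It replaces the gate-by-gate simulations, the sorting networks and the auxiliary problem \textsc{GCircuit+}.
\end{itemize}

\subsection{Further related work}

Several ingredients are borrowed. The inverter buyers, and the use of two caps in ratio $2:1$ to purify a price, come from~\cite{DFHM26}. So does the plan of removing over-demand by raising prices and then sharing out the leftovers and rescaling. Chains of inverters appear in~\cite{DFHM24b}. Unary encodings with purification trees come from~\cite{DFHM24a}, and the reduction to bounded fan-out from~\cite{BPR16}. The formulas in Appendix~\ref{app:equiv} are the classical hazard-free ones of Huffman~\cite{Huf57}; see also~\cite{IKL19}.

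Ascending prices are a standard tool under weak gross substitutability~\cite{BGH,GHV}. SPLC demands lack that property, and Lemma~\ref{lem:key} takes its place. Smoothing by a quadratic penalty is also standard.

The conjecture has been applied to Hylland--Zeckhauser markets as well~\cite{BLXZ26,PSTV26}. A recent preprint of OpenAI~\cite{Ope26} announces a proof of it, which we do not use. If that proof is correct, all three statements of Theorem~\ref{thm:main} are true.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fisher Markets}

\paragraph{Markets.}
A market has a set $G$ of goods, each in unit supply, and a set $B$ of buyers. Buyer $i$ has a budget $e_i>0$ and a utility $u_i(x)=\sum_j u_{ij}(x_j)$. Each $u_{ij}$ is an explicitly given continuous, piecewise-linear, concave, non-decreasing function with $u_{ij}(0)=0$. Buyer $i$ \emph{wants} good $j$ if $u_{ij}\not\equiv0$. As in~\cite{DFHM26}, the input is required to give each buyer at least one strictly increasing $u_{ij}$.

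\paragraph{Approximate equilibria.}
For prices $p\ge0$, let $\opt_i(p)=\sup\{u_i(x):x\ge0,\ p\cdot x\le e_i\}$. Prices $p$ and bundles $x_i\ge0$ form an \emph{$(\eps,\delta)$-equilibrium} if, for all $i$ and $j$,
\[
p\cdot x_i\le e_i,\qquad u_i(x_i)\ge(1-\delta)\opt_i(p),\qquad \Bigl|\sum_{i'} x_{i'j}-1\Bigr|\le\eps .
\]

\begin{definition}[\cite{DFHM26}]
A family of markets has \emph{bounded degree} if, for a constant $d$, each buyer wants at most $d$ goods and each good is wanted by at most $d$ buyers. Such a family is
\begin{itemize}
\item \emph{simple} if all budgets are $1$, each $u_{ij}$ has the form $\min\{ax,b\}$ with $b\le\infty$, and the ratios of each buyer's non-zero slopes are bounded by a constant;
\item \emph{reducible} if the budgets lie in $[e_{\min},e_{\max}]$, the non-zero slopes lie in $[1,\kappa]$, and each $u_{ij}$ has a bounded number of pieces, for positive constants $e_{\min},e_{\max},\kappa$.
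\end{itemize}
\end{definition}

Rescaling each buyer's utility makes a simple family reducible without changing its approximate equilibria. Since a $(0,\delta)$-equilibrium is an $(\eps,\delta)$-equilibrium, this proves $2\Rightarrow3$ in Theorem~\ref{thm:main}.

\subsection{\gc, \pc, and the conjecture}

In both circuit problems, every node is the output of exactly one gate, and cycles are allowed.

\paragraph{The \gc problem~\cite{CDT09}.}
Nodes take values in $[0,1]$. Call a value \emph{true} if it is at least $1-\eps$ and \emph{false} if it is at most $\eps$. A gate has at most two inputs $x,y$, and is of one of the following kinds.
\begin{itemize}
\item An arithmetic gate requires its output to be within $\eps$ of $c$, $cx$, $x$, $\min\{x+y,1\}$ or $\max\{x-y,0\}$, according to its type. Here $c\in[0,1]$ is a given rational.
\item The gate $G_<(x,y)$ requires a true output if $x<y-\eps$, and a false output if $x>y+\eps$.
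\item The gates $G_\lor$, $G_\land$, $G_\lnot$ require a true (false) output whenever $\max\{x,y\}$, $\min\{x,y\}$, $1-x$, respectively, is true (false).
\end{itemize}
The problem $(\eps,\beta)$-\gc asks for values that violate at most a $\beta$ fraction of the gates.

\medskip\noindent
\textbf{\pcp Conjecture.} \emph{For some constants $\eps,\beta>0$, the problem $(\eps,\beta)$-\gc is \ppad-hard.}

\paragraph{The \pc problem~\cite{DFHM24a}.}
Nodes take values in $\{0,1,\bot\}$, of which $0$ and $1$ are called \emph{pure}. Each gate involves three distinct nodes.
\begin{itemize}
\item A \NAND gate has two inputs. Its output must be $0$ if both are $1$, and $1$ if either is $0$.
\item A \PUR gate has one input and two outputs. At least one output must be pure, and a pure input must be copied to both outputs.
\end{itemize}
The problem $\beta$-\pc asks for values that violate at most a $\beta$ fraction of the gates. In this paper its instances always have \emph{fan-out one}: every node is an input of exactly one gate.

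\paragraph{Local maps.}
All of our reductions to \pc pass through the following notion.

\begin{definition}
A map $F\colon[0,1]^n\to[0,1]^n$ is \emph{$D$-local} if each $F_v$ reads at most $D$ coordinates, each coordinate is read by at most $D$ of the $F_v$, and
\[
|F_v(z)-F_v(z')|\le D\,\|z-z'\|_\infty^{1/2}\qquad\text{for all }v,z,z'.
\]
We assume that the coordinates read by each $F_v$ are listed, and that $F$ can be evaluated exactly at rational points in polynomial time.
\end{definition}

\begin{lemma}\label{lem:compile}
For all constants $D,\eta>0$ there is a constant $\beta>0$ such that the following problem reduces in polynomial time to $\beta$-\pc: given a $D$-local map $F$, find $z$ with $\|F(z)-z\|_1\le\eta n$.
\end{lemma}

\begin{theorem}\label{thm:equiv}
The \pcp conjecture holds if and only if $\beta$-\pc is \ppad-hard for some constant $\beta>0$.
\end{theorem}

Both statements are proved in Appendix~\ref{app:equiv}. The second is due to~\cite{DFHM26}, and we derive it from the first.

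\section{Technical Overview}

\paragraph{Hardness from the conjecture.}
Each buyer ideally buys a capped amount of one good and spends her remaining money on another. Her distance from this behaviour is at most a small multiple of the two prices. The prices sum to $O(|B|)$, so almost all goods earn almost their ideal revenue. When $\eps<1/3$, the money arriving at such a good can price out slightly more buyers than supplied it. A chain of goods therefore amplifies a signal until it is strong enough to be purified.

\paragraph{The conjecture from hardness.}
A small quadratic penalty makes each buyer's demand a continuous function of a few prices. Lemma~\ref{lem:compile} then supplies prices at which, up to a small average error, each good earns slightly less than its price. We raise prices until nothing is over-demanded. The danger is that the increases spread through the whole market. However, a good can be raised only after its initial slack has been used up, and Lemma~\ref{lem:key} shows that the initial error must pay for all of this slack. Hence few prices move, the unsold goods have small total value, and the buyers can share them.

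\section{The Conjecture Implies Hardness for Fisher Markets}\label{sec:hard}

By Theorem~\ref{thm:equiv}, the implication $1\Rightarrow2$ is a consequence of the following.

\begin{proposition}\label{prop:hard}
For all constants $\eps\in[0,1/3)$ and $\beta>0$ there is a constant $\delta>0$ such that $\beta$-\pc reduces in polynomial time to finding an $(\eps,\delta)$-equilibrium in a simple family of markets.
\end{proposition}

\subsection{Construction of the market}

Let $\sigma=(1-3\eps)/2\in(0,1/2]$, and fix an integer $N$ with $\sigma(N-1)>2$. Let $a\ge2$ be an integer constant, to be chosen last, and let $\delta\le1/(4a^2)$.

\paragraph{Links.}
An \emph{$(m,h)$-link} from good $j$ to good $k$ is a group of $m$ buyers, each with budget $1$ and utility
\[
a\cdot\min\{x_j,\,2/(3h)\}+x_k .
\]
We call $h$ the \emph{threshold} of the link. We create one good for each node of the circuit, and add links as follows.

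\paragraph{\NAND gates.}
For inputs $u,v$ and output $w$, add an $(N,N)$-link from $u$ to $w$ and another from $v$ to $w$.

\paragraph{\PUR gates.}
For input $u$ and outputs $v,w$, let $\ell=4N+1$, put $c_0=u$, and create new goods $c_1,\dots,c_\ell$. For $0\le t<\ell$, add an $(N+t,N+t)$-link from $c_t$ to $c_{t+1}$. Then add an $(N,2N)$-link from $c_\ell$ to $v$ and a $(2N,4N)$-link from $c_\ell$ to $w$.

\medskip
There are at most $28N^2$ buyers per gate, and each good is wanted by at most $\Delta=10N$ buyers. So these markets form a simple family. Because the circuit has fan-out one, exactly one link leaves each node, and it is an $(N,N)$-link. It follows that, for every good $j$,
\begin{equation}\label{eq:unit}
\sum_{(m,h)\text{-links leaving }j} m/h=1 .
\end{equation}

\paragraph{Mapping of solutions.}
Fix an $(\eps,\delta)$-equilibrium $(p,x)$ and put $q_j=2p_j/3$. Let $H_j\ge N$ be the largest threshold of a link leaving $j$. Call $j$ \emph{low} if $q_j\le1$ and \emph{high} if $q_j\ge H_j$. A node gets the value $0$ if its good is low, $1$ if it is high, and $\bot$ otherwise.

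All prices are positive. Indeed, some link enters each good, and its buyers would have infinite optimal utility if that good were free.

\subsection{Properties of buyers and goods}

Consider a buyer in a link from $j$ to $k$ with threshold $h$. Her \emph{ideal spending} is $s=\min\{1,q_j/h\}$ on $j$, then $1-s$ on $k$, and nothing elsewhere. Her \emph{useful spending} is $y=p_j\min\{x_j,2/(3h)\}\le s$ on $j$ and $y'=p_kx_k$ on $k$. Her \emph{waste} is $\omega=1-y-y'\ge0$.

\begin{lemma}\label{lem:buyer}
Her waste is at most $4a\delta p_k$, and her vector of expenditures is within $\ell_1$-distance $4(p_j+p_k)/a$ of the ideal one.
\end{lemma}

\begin{proof}
Since $x_k\le4/3$, her utility $U=ay/p_j+x_k$ is at most $2a$. So no affordable bundle improves on $U$ by more than $\delta U/(1-\delta)\le4a\delta\le1/a$.

Moving the waste to $k$ gains $\omega/p_k$, so $\omega\le4a\delta p_k\le p_k/a$. Spending $s$ on $j$ and nothing else gives utility $as/p_j$. Hence $a(s-y)/p_j\le x_k+1/a\le2$, that is, $s-y\le2p_j/a$. The distance in question is at most $(s-y)+|1-s-y'|+\omega\le2(s-y)+2\omega$.
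\end{proof}

Under ideal spending, good $j$ would earn $O_j+I_j$, where
\[
O_j=\sum_{(m,h)\text{-links leaving }j}m\min\{1,q_j/h\},\qquad
I_j=\sum_{\substack{(m,h)\text{-links}\\ \text{from some }k\text{ to }j}}m\max\{0,1-q_k/h\}.
\]
Call $j$ \emph{accurate} if its actual revenue $p_j\sum_ix_{ij}$ is within $\sigma$ of $O_j+I_j$. Let $W_j$ be the number of buyers in the links leaving $j$, and put $T_j=2H_j-W_j$.

\begin{lemma}\label{lem:good}
Let $j$ be accurate. If $I_j=0$, then $j$ is low. If $I_j\ge T_j-2$, then $j$ is high.
\end{lemma}

\begin{proof}
The revenue of $j$ lies between $(1-\eps)p_j=(1+\sigma)q_j$ and $(1+\eps)p_j=(2-\sigma)q_j$. By~\eqref{eq:unit}, we have $O_j\le q_j$ and $W_j\le H_j$.

If $I_j=0$, then $(1+\sigma)q_j\le q_j+\sigma$, so $q_j\le1$. If $j$ is not high, then $O_j\ge W_jq_j/H_j$, and therefore
\[
I_j\le(2-\sigma-W_j/H_j)\,q_j+\sigma\le(2-\sigma)H_j-W_j+\sigma=T_j-\sigma(H_j-1)<T_j-2.\qedhere
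\]
\end{proof}

\subsection{Correctness of the reduction}

Each good \emph{belongs} to exactly one gate: a node belongs to the gate that outputs it, and $c_1,\dots,c_\ell$ belong to their \PUR gate.

\begin{lemma}\label{lem:gates}
A gate is satisfied if all goods belonging to it are accurate.
\end{lemma}

\begin{proof}
An $(m,h)$-link into $j$ contributes $0$ to $I_j$ if it leaves a high good, and at least $m-1$ if it leaves a low good, because $m\le h$. Also $T_j=N$ for every node $j$. We now apply Lemma~\ref{lem:good} repeatedly.

Consider a \NAND gate. If $u$ and $v$ are high, then $I_w=0$ and $w$ is low. If one of them is low, then $I_w\ge N-1$ and $w$ is high.

Consider a \PUR gate. We have $T_{c_t}=N+t$ for $t<\ell$, and $T_{c_\ell}=5N\le N+\ell$. So if $c_{t-1}$ is high then $c_t$ is low, and if $c_{t-1}$ is low then $I_{c_t}\ge N+t-2$ and $c_t$ is high. Recall that $\ell$ is odd.
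\begin{itemize}
\item If $u$ is low, then $c_\ell$ is high. Thus $I_v=I_w=0$, and both outputs are low.
\item If $u$ is high, then $c_\ell$ is low. Thus $I_v,I_w\ge N-1$, and both outputs are high.
\item In every case one output is pure. If $q_{c_\ell}\ge2N$, then $I_v=0$ and $v$ is low. Otherwise $I_w\ge2N(1-1/2)=N$ and $w$ is high.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
At least $2/3$ of each good is sold and the total budget is $|B|$, so $\sum_jp_j\le3|B|/2$. Summing Lemma~\ref{lem:buyer} over the buyers gives
\[
\sum_j\Bigl|p_j\sum_ix_{ij}-O_j-I_j\Bigr|\le\frac{4\Delta}{a}\sum_jp_j\le\frac{6\Delta|B|}{a}.
\]
So at most $6\Delta|B|/(a\sigma)$ goods are inaccurate. By Lemma~\ref{lem:gates}, at most that many gates are violated. This is at most a $\beta$ fraction of the gates if $a\ge168\Delta N^2/(\sigma\beta)$. Fix such an $a$, and take $\delta=1/(4a^2)$.
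\end{proof}

\paragraph{The unconditional variants.}
Deligkas et al.\ also prove hardness without the conjecture in two settings: when $\delta$ is inverse-polynomial, and when buyers may pay only for goods that they want. Both results follow here for all $\eps<1/3$, from the theorem that satisfying all gates of a fan-out-one \pc instance is \ppad-hard~\cite{DFHM24a}.

In the first setting take $\delta=1/(6a^2\Delta|B|)$, so that the total waste is at most $4a\delta\Delta\sum_jp_j\le1/a$. In the second take $\delta=1/(4a^2)$. In both, each good earns at most $1/a$ from buyers who do not want it, so all prices are at most $3(\Delta+1)/2\le3\Delta$. By Lemma~\ref{lem:buyer}, every revenue is then within $(24\Delta^2+1)/a$ of its ideal value. For a large constant $a$, all goods are accurate and all gates are satisfied.

\section{Hardness for Fisher Markets Implies the Conjecture}\label{sec:converse}

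By Theorem~\ref{thm:equiv}, the implication $3\Rightarrow1$ is a consequence of the following.

\begin{proposition}\label{prop:converse}
For every reducible family and every constant $\delta>0$ there is a constant $\beta>0$ such that finding a $(0,\delta)$-equilibrium reduces in polynomial time to $\beta$-\pc.
\end{proposition}

We may assume that $\delta<1$ and that all the constants are rational. A good that nobody wants can be given away at price zero, so we assume that there is none. Put $n=|G|$ and $E=\sum_ie_i$. Then $n\le d|B|$, so $E\ge e_{\min}n/d$. Define the constants
\[
\mu=\frac{\delta e_{\min}}{4d},\qquad P=\mu+de_{\max},\qquad \rho=\frac{\delta}{2Pe_{\max}},\qquad \eta=\frac{\mu^2}{3P}.
\]
Until the last step, all price vectors lie in $\Omega=[\mu,P]^G$.

\subsection{Step 1: Smooth the demands}

Let $G_i$ be the set of goods that buyer $i$ wants. For $p\in\Omega$, let her spending vector $y_i(p)$ be the unique maximizer of the strictly concave function
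\[
f_p(y)=\sum_{j\in G_i}\bigl(u_{ij}(y_j/p_j)-\rho y_j^2\bigr)
\qquad\text{subject to}\qquad y\ge0,\quad\sum_{j\in G_i}y_j=e_i .
\]
Put $x_{ij}(p)=y_{ij}(p)/p_j$ for $j\in G_i$, and $x_{ij}(p)=0$ otherwise. The total demand for $j$ is $X_j(p)=\sum_ix_{ij}(p)$. By construction,
\begin{equation}\label{eq:walras}
p\cdot x_i(p)=e_i,\qquad \sum_jp_jX_j(p)=E,\qquad p_jX_j(p)\le de_{\max}.
\end{equation}

\begin{lemma}\label{lem:smooth}
The following hold for all $p,p'\in\Omega$.
\begin{enumerate}
\item[(a)] We have $u_i(x_i(p))\ge(1-\delta/2)\opt_i(p)$.
\item[(b)] For a constant $K$, both $X_j(p)$ and $p_jX_j(p)$ change by at most $K\|p-p'\|_\infty^{1/2}$ when $p$ is replaced by $p'$.
\item[(c)] There is a real number $\lambda_i(p)$ such that $x_{ij}(p)=g_{ij}(\lambda_i(p),p_j)$ for all $j\in G_i$. Here $g_{ij}$ is a fixed function that is non-increasing in both arguments.
\item[(d)] For rational $p$, the bundle $x_i(p)$ can be computed exactly in polynomial time.
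\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some optimal bundle spends exactly $e_i$ on $G_i$, and its penalty is at most $\rho e_i^2\le\delta e_i/(2P)$. Also $\opt_i(p)\ge e_i/P$, since some $u_{ij}$ has slope at least $1$ everywhere.

(b) Let $y=y_i(p)$ and $y'=y_i(p')$. On the feasible set, $|f_p-f_{p'}|\le\kappa e_{\max}\|p-p'\|_\infty/\mu^2$. By strong concavity, both $f_p(y)-f_p(y')$ and $f_{p'}(y')-f_{p'}(y)$ are at least $\rho\|y-y'\|_2^2$. Adding these two bounds gives
\[
\rho\|y-y'\|_2^2\le\kappa e_{\max}\|p-p'\|_\infty/\mu^2 .
\]
The claim follows because $p_jX_j(p)$ is a sum of at most $d$ terms $y_{ij}(p)$, and $\mu\le p_j\le P$.

(c) Let $\lambda=\lambda_i(p)$ be a Lagrange multiplier for the budget equation. Then $y_{ij}(p)$ maximizes $u_{ij}(y/p_j)-\rho y^2-\lambda y$ over $y\ge0$. Equivalently, $x_{ij}(p)=g_{ij}(\lambda,p_j)$, where
\[
g_{ij}(\lambda,\pi)=\operatorname*{arg\,max}_{x\ge0}\ \bigl(u_{ij}(x)/\pi-\rho\pi x^2-\lambda x\bigr).
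\]
The right derivative of this objective is $u_{ij}'(x)/\pi-2\rho\pi x-\lambda$. It is strictly decreasing in $x$ and non-increasing in $\lambda$ and $\pi$, so the maximizer is non-increasing in $\lambda$ and $\pi$.

(d) The function $g_{ij}(\cdot,p_j)$ is continuous and piecewise linear, with at most two explicit breakpoints per piece of $u_{ij}$. It suffices to solve $\sum_{j\in G_i}p_jg_{ij}(\lambda,p_j)=e_i$ for $\lambda$.
\end{proof}

\subsection{Step 2: Reduce to \pc}

Let $F_j(p)=\mu+p_jX_j(p)$. By~\eqref{eq:walras}, $F$ maps $\Omega$ into itself. Each $F_j$ reads at most $d^2$ prices, and each price is read by at most $d^2$ of the $F_j$. By Lemma~\ref{lem:smooth}, rescaling $\Omega$ to the unit cube turns $F$ into a $D$-local map for a constant $D$. So, by Lemma~\ref{lem:compile}, one call to $\beta$-\pc with a suitable constant $\beta$ yields $p^0\in\Omega$ with
\begin{equation}\label{eq:start}
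\sum_j\bigl|\mu+p^0_jX_j(p^0)-p^0_j\bigr|\le\eta n .
\end{equation}

\subsection{Step 3: Raise the prices}

Fix a rational constant $h\in(0,\mu]$ with $K\sqrt h\le\mu/(2P)$. Starting from $p^0$, apply the following rule.
\begin{center}
\emph{While some good $j$ has $X_j(p)>1$, increase $p_j$ by $h$.}
\end{center}
Such a good has $p_j<p_jX_j(p)\le de_{\max}$, so the prices stay in $\Omega$. The process therefore stops after $T\le nP/h$ steps. Let $p^0\le p^1\le\dots\le p^T$ be the price vectors that it visits, and let $S$ be the set of goods whose price was raised. For $j\in S$, let $t_j$ be the first time at which $p_j$ has its final value.

The demand for a good may fall when another price rises, so a good in $S$ can be far from sold out at time $T$. For this reason we look at each good at its own time $t_j$.

\begin{lemma}\label{lem:key}
We have $\displaystyle\sum_{j\in S}p^0_j\,X_j(p^{t_j})\le\sum_{j\in S}p^0_j\,X_j(p^0)$.
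\end{lemma}

\begin{proof}
Fix a buyer $i$, and choose a time $s\in\{0,\dots,T\}$ that minimizes $\lambda_i(p^s)$. We make three comparisons, using Lemma~\ref{lem:smooth}(c) for the first two.
\begin{itemize}
\item If $j\in S$, then $x_{ij}(p^{t_j})\le x_{ij}(p^s)$, because $\lambda_i(p^{t_j})\ge\lambda_i(p^s)$ and $p^{t_j}_j\ge p^s_j$.
\item If $j\notin S$, then $x_{ij}(p^s)\ge x_{ij}(p^0)$, because $\lambda_i(p^s)\le\lambda_i(p^0)$ and $p^s_j=p^0_j$.
\item Since prices only rise, $p^0\cdot x_i(p^s)\le p^s\cdot x_i(p^s)=e_i$.
\end{itemize}
Together these give
\[
\sum_{j\in S}p^0_jx_{ij}(p^{t_j})\le\sum_{j\in S}p^0_jx_{ij}(p^s)\le e_i-\sum_{j\notin S}p^0_jx_{ij}(p^0)=\sum_{j\in S}p^0_jx_{ij}(p^0).
\]
Now sum over the buyers.
\end{proof}

\begin{lemma}\label{lem:total}
We have $\sum_jp^T_j\le(1+\delta/2)E$.
\end{lemma}

\begin{proof}
A good $j\in S$ had demand above $1$ at time $t_j-1$. By Lemma~\ref{lem:smooth}(b) and the choice of $h$, we have $X_j(p^{t_j})\ge1-\mu/(2P)$. Lemma~\ref{lem:key} and~\eqref{eq:start} now give
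\[
\sum_{j\in S}(p^0_j-\mu/2)\le\sum_{j\in S}p^0_jX_j(p^0)\le\sum_{j\in S}(p^0_j-\mu)+\eta n ,
\]
so $|S|\le2\eta n/\mu$. By~\eqref{eq:walras} and~\eqref{eq:start}, $\sum_jp^0_j\le E+\mu n+\eta n$. Hence
\[
\sum_jp^T_j\le E+\mu n+\eta n+P|S|\le E+2\mu n\le(1+\delta/2)E.\qedhere
\]
\end{proof}

\subsection{Step 4: Share the leftovers}

Write $p=p^T$, $Q=\sum_jp_j$ and $r=E/Q$. All demands $X_j(p)$ are at most $1$, so $E\le Q$ by~\eqref{eq:walras}. Together with Lemma~\ref{lem:total}, this gives $1-\delta/2\le r\le1$. We output the prices $rp$ and the allocation
\[
\hat x_{ij}=x_{ij}(p)+\frac{e_i}{E}\bigl(1-X_j(p)\bigr).
\]
Every good clears exactly. Buyer $i$ pays $r\bigl(e_i+(e_i/E)(Q-E)\bigr)=e_i$.

If she can afford a bundle $x$ at prices $rp$, then she can afford $rx$ at prices $p$, and $u_i(rx)\ge r\,u_i(x)$ by concavity. So $\opt_i(p)\ge r\opt_i(rp)$, and Lemma~\ref{lem:smooth}(a) gives
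\[
u_i(\hat x_i)\ge u_i(x_i(p))\ge(1-\delta/2)\,r\opt_i(rp)\ge(1-\delta)\opt_i(rp).
\]
Thus the output is a $(0,\delta)$-equilibrium. This proves Proposition~\ref{prop:converse} and completes the proof of Theorem~\ref{thm:main}.\qed

\appendix

\section{Local Maps and the Two Versions of the Conjecture}\label{app:equiv}

\subsection{Compiling a local map}

We use two gadgets, and describe their behaviour when all of their gates are satisfied.

\paragraph{Trees.}
A binary tree of \PUR gates copies a pure root to all of its leaves. Whatever the value of the root, at most one leaf is $\bot$. Both facts follow by induction on the depth.

\paragraph{Formulas.}
A \PUR gate followed by a \NAND of its two outputs computes \NOT on pure values. From \NOT and \NAND we obtain \AND and \OR in the usual way. The \AND outputs $0$ if either input is $0$ and outputs $1$ if both are $1$, and dually for \OR.

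A \emph{completion} of a string over $\{0,1,\bot\}$ replaces each $\bot$ by a pure value. We claim that every Boolean function $f$ has a formula, containing every variable, with the following property:
\begin{quote}
if the input has at least one pure entry, and $f$ takes the value $b$ on all completions of the input, then the formula outputs $b$.
\end{quote}
For $f\not\equiv0$, take the \OR of all non-empty conjunctions of literals on distinct variables that imply $f$. Every variable occurs, since a satisfying assignment gives such a conjunction. If $b=1$, the conjunction describing the pure entries is among the terms, and it evaluates to $1$. If $b=0$, every term has a literal that is falsified by a pure entry, since otherwise some completion would satisfy it. For $f\equiv0$, negate the formula for the constant $1$.

\begin{proof}[Proof of Lemma~\ref{lem:compile}]
After increasing $D$ by one, we may assume that each $F_v$ reads coordinate $v$. Choose an integer $M\ge2$ with $\xi+1/M\le\eta/2$, where $\xi=D/\sqrt M$.

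For each coordinate $v$, create nodes $b_{v,1},\dots,b_{v,M}$, and make each of them the root of a tree with $M$ leaves. Call these $M^2$ leaves the \emph{bits} of $v$. Given an assignment, let $z_v$ be the fraction of the bits of $v$ that equal $1$.

On pure bits, the condition $F_v(z)\ge k/M$ is a Boolean function of the at most $DM^2$ bits of the coordinates read by $F_v$. Its truth table has constant size and can be computed in polynomial time. We make $b_{v,k}$ the output of the formula for this function. Each bit occurs in the formulas at least once and at most a constant number of times, and we feed its occurrences through a tree with one leaf per occurrence. The resulting instance has fan-out one.

The \emph{block} of $v$ consists of the formulas for the nodes $b_{v,k}$ and the trees rooted at these nodes and at the bits of $v$. It has at most a constant number $C$ of gates. Suppose that no gate is violated in the blocks of the coordinates read by $F_v$. Each of these coordinates then has at most $M$ bits equal to $\bot$. A completion of the bits therefore moves each such coordinate by at most $1/M$, and moves $F_v$ by at most $\xi$. By the property of the formulas,
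\[
b_{v,k}=1\ \text{ if }\ k/M\le F_v(z)-\xi,\qquad b_{v,k}=0\ \text{ if }\ k/M>F_v(z)+\xi .
\]
These pure values are copied to the bits of $v$, so $|z_v-F_v(z)|\le\xi+1/M\le\eta/2$.

Take $\beta=\eta/(2CD)$. At most $\beta Cn$ gates are violated, and each of them invalidates this argument for at most $D$ coordinates. Hence $\|F(z)-z\|_1\le\eta n/2+\beta CDn=\eta n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}

\paragraph{From \gc to \pc.}
Consider an instance of $(\eps,\beta)$-\gc with $n$ nodes, and hence $n$ gates. If $\eps\ge1/2$, the constant assignment $1/2$ solves it, so assume that $\eps<1/2$. Fix an integer $L\ge\max\{1/\eps,1/(1-2\eps)\}$, and let $\phi(t)$ be $1/2+Lt$ truncated to $[0,1]$.

Associate with each arithmetic gate the function that it approximates. Associate with $G_<$, $G_\lor$, $G_\land$ and $G_\lnot$, respectively, the functions
\[
\phi(y-x),\qquad\phi(\max\{x,y\}-1/2),\qquad\phi(\min\{x,y\}-1/2),\qquad\phi(1/2-x).
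\]
All of these functions are Lipschitz with a constant that depends only on $\eps$. A gate is satisfied whenever its output is within $\eps$ of its function.

Let $Z$ be the set of nodes that are inputs of more than $4/\beta$ gates, so that $|Z|\le\beta n/2$. Let $F_v$ be the function of the gate that outputs $v$, with inputs from $Z$ replaced by $0$. Then $F$ is $D$-local for a constant $D$. Lemma~\ref{lem:compile} with $\eta=\eps\beta/2$ yields a point $z$ such that $|F_v(z)-z_v|>\eps$ for at most $\beta n/2$ nodes $v$. Now reset the coordinates in $Z$ to $0$. Only the gates that output these nodes or nodes of $Z$ can be violated, and there are at most $\beta n$ of them.

\paragraph{From \pc to \gc.}
We use a simulation in the style of~\cite{DFHM24a}. Take $\eps=1/20$, and read false as $0$, true as $1$, and all other values as $\bot$. Replace each \NAND gate by $G_\land$ followed by $G_\lnot$. Replace each \PUR gate with input $x$ by two constant gates, for $1/3$ and $2/3$, and the two comparisons $G_<(1/3,x)$ and $G_<(2/3,x)$.

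When these four gates are satisfied, a true or false $x$ is copied to both outputs. Moreover, the first output is true if $x\ge1/2$, and the second is false if $x\le1/2$. Each gate has become at most four gates, so $\beta$-\pc reduces to $(1/20,\beta/4)$-\gc.\qed

\end{document}
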